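\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\loc}{/\!\!/}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fit}{\operatorname{Fit}}
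\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\core}{\operatorname{core}}
\renewcommand{\Vec}{\operatorname{Vec}}

\begin{document}

\title{Nilpotency of fusion categories and of their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first prove that a fusion category is nilpotent if and only if its adjoint subcategory is a Deligne product of fusion categories of prime power dimension. We deduce that every nilpotent fusion category has a Fitting subcategory, which decides exactly which of its duals are nilpotent. For pointed categories this is the criterion of Gelaki and Naidu. Finally, we describe the universal grading group and the upper central series of an arbitrary group-theoretical category, and so obtain its exact nilpotency class.
\end{abstract}

\maketitle

\section{Introduction}

Nilpotent fusion categories were introduced in \cite{GNi}. They are the categories obtained from $\Vec$ by successive group extensions, and their duals with respect to module categories form the class of weakly group-theoretical categories \cite{ENO2}. Nilpotency is not preserved by duality: $\Vec_G$ is always nilpotent, while $\Rep(G)$ is nilpotent only if $G$ is. For duals of pointed categories the situation was settled by Gelaki and Naidu \cite[Corollary 4.3]{GNa}. They proved that $\C=\C(G,\omega,H,\psi)$ is nilpotent if and only if the normal closure of $H$ in $G$ is nilpotent, and that in this case
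\begin{equation}\label{old}
cl(H)\le cl(\C)\le cl(H)+(\text{defect of $H$ in $G$}).
\end{equation}

Pointed categories are the nilpotent categories of class at most one. It is natural to ask which duals of an \emph{arbitrary} nilpotent fusion category are nilpotent, and we answer this question completely. Say that a fusion category has a \emph{Sylow decomposition} if it is a Deligne product of fusion categories of prime power dimension. We show that a fusion category $\C$ is nilpotent if and only if $\C_{ad}$ has a Sylow decomposition, and that $\C_{ad}$ is then a group-theoretical category attached to a nilpotent group (Theorem \ref{main}). The same theorem gives a criterion in terms of the center, valid for all fusion categories. We then attach to each nilpotent $\C$ a \emph{Fitting subcategory} $\Fit(\C)$, which depends only on the fusion rules. For a connected separable algebra $A$ in $\C$, the dual category ${}_A\C_A$ is nilpotent if and only if $A$ lies in $\Fit(\C)$ (Theorem \ref{duals}). One consequence is that a semisimple Hopf algebra and its dual are both nilpotent only if it is a tensor product of Hopf algebras of prime power dimension.

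The closest earlier results are the following. \emph{Braided} nilpotent categories have Sylow decompositions \cite{DGNO1}; we use this theorem throughout. It was announced in \cite{ENO2} that a weakly group-theoretical category is Morita equivalent to an extension of a pointed category, and Natale determined the cores of weakly group-theoretical braided categories \cite{N2}. She also proved the Morita invariance of composition factors \cite{N1}. Green and Nikshych \cite{GrN} showed that the localization of a weakly group-theoretical braided category at its Tannakian radical is nilpotent. These results do not say which members of a Morita class are nilpotent. Our new ingredient is that there is a \emph{smallest} Tannakian subcategory with nilpotent localization (Theorem \ref{smallest}). In general it is smaller than the radical.

We also replace \eqref{old} by an exact recursive formula (Corollary \ref{class}). It comes from a description of the universal grading group and the adjoint subcategory of every group-theoretical category (Theorem \ref{adjoint}). These were found in \cite[Proposition 6.3]{GNa} for normal $H$ and trivial $\omega$ and $\psi$. Related work includes the description of the fusion subcategories of twisted doubles in \cite{NNW}, and the support and kernel attached to a fusion subcategory of a group-theoretical category in \cite{G}.

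The paper is arranged as follows. Section 2 collects the known results on which we rely. In Section 3 we construct the smallest Tannakian subcategory with nilpotent localization. In Section 4 we characterize nilpotent fusion categories and determine their nilpotent duals. In Section 5 we compute the upper central series of a group-theoretical category.

\section{Preliminaries}

\subsection{Fusion categories and nilpotency}\label{fus}\hfill

The ground field $k$ is algebraically closed of characteristic $0$, and our general reference is \cite{EGNO}. We write $\dim$ for Frobenius--Perron dimension and $\dim_k$ for the dimension of a vector space. Subcategories are fusion subcategories unless we say otherwise, and $\K_1\vee\K_2$ is the one generated by $\K_1$ and $\K_2$.

If $\dim\C$ is an integer, then the dimension of each subcategory is an integer dividing $\dim\C$, and the objects of $\C_{ad}$ have integer dimensions \cite[Propositions 8.15, 8.27]{ENO1}. If $\C\to\D$ is a surjective tensor functor, then $\dim\C/\dim\D$ is an algebraic integer which is at least $1$, and it equals $1$ only for an equivalence \cite[Sections 6.2, 6.3]{EGNO}.

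Recall from \cite{GNi} that $\C_{ad}$ is generated by the objects $X\ot X^*$ with $X$ simple. It is the trivial component of the universal grading, whose group is denoted by $U(\C)$. Put $\C^{(0)}=\C$ and $\C^{(i+1)}=(\C^{(i)})_{ad}$. The category $\C$ is \emph{nilpotent} if $\C^{(n)}=\Vec$ for some $n$, and the least such $n$ is its class $cl(\C)$. Nilpotent categories have integer dimension. Nilpotency is inherited by group extensions and Deligne products. It is also inherited by subcategories and by images under tensor functors, and these two operations do not increase the class. The category $\Rep(G)$ is nilpotent if and only if $G$ is, and the classes agree. Categories of prime power dimension are nilpotent \cite[Theorem 8.28]{ENO1}.

We call a subcategory of $\C$ \emph{normal} if it is the trivial component of a group grading. Normal subcategories correspond to normal subgroups of $U(\C)$. The \emph{normal closure} of an object is the smallest normal subcategory containing it.

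\subsection{Braided categories and localization}\hfill

Let $\B$ be a braided fusion category and let $\K_1,\K_2$ be subcategories. Then $\K_1\vee\K_2$ is an image of $\K_1\boxtimes\K_2$, so it is nilpotent if $\K_1$ and $\K_2$ are. By \cite[Lemma 3.5]{DGNO1},
\begin{equation}\label{diamond}
\dim(\K_1\vee\K_2)\dim(\K_1\cap\K_2)=\dim\K_1\dim\K_2.
\end{equation}
If $\B$ is nilpotent, then it has a unique decomposition $\B=\boxtimes_p\B_p$ as a braided category, with $\dim\B_p$ a power of the prime $p$ \cite[Theorem 1.1]{DGNO1}.

Assume now that $\B$ is non-degenerate, and write $\K'$ for the centralizer of $\K$. Then $\K''=\K$ and $((\K_{ad})')_{ad}\subseteq\K'$; see \cite[Section 6]{GNi} and \cite[Section 3]{DGNO2}.

Let $\E=\Rep(G)$ be a Tannakian subcategory of $\B$. For $\K\supseteq\E$, the de-equivariantization $\K_G$ is the category of modules in $\K$ over the algebra of functions on $G$. It is an image of $\K$, and it has dimension $\dim\K/|G|$. The category $\B_G$ is a $G$-extension of the \emph{localization}
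$$\B\loc\E:=(\E')_G,$$
a non-degenerate braided category on which $G$ acts by braided autoequivalences. We use two further facts.

\begin{enumerate}
\item[(L1)] (\cite[Section 4]{DGNO2}) The map $\K\mapsto\K_G$ is a lattice isomorphism from the subcategories between $\E$ and $\E'$ onto the $G$-stable subcategories of $\B\loc\E$. It commutes with centralizers. Moreover $\K$ is Tannakian if and only if $\K_G$ is, and in that case $(\B\loc\E)\loc\K_G\cong\B\loc\K$.
\item[(L2)] (\cite[Lemma 3.5]{DMNO}) Let $F$ be a central functor from a braided fusion category $\K$ to a fusion category, with right adjoint $I$. Then $I(\one)$ is a connected \'etale algebra, and the image of $F$ is tensor equivalent to the category $\K_{I(\one)}$ of $I(\one)$-modules.
\end{enumerate}

Let $\K$ be any subcategory of $\B$, and write $\K\cap\E=\Rep(G_0)$. The largest subobject of the algebra of functions on $G$ that lies in $\K$ is the algebra of functions on $G_0$. So (L2), applied to $\K\to\B_G$, shows that
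\begin{equation}\label{embed}
\K_{G_0}\text{ is tensor equivalent to a subcategory of }\B_G.
\end{equation}

\subsection{The center}\label{cen}\hfill

We write $c_{Y,X}:Y\ot X\to X\ot Y$ for the half-braiding of an object $Y$ of the center $\Z(\C)$. Let $\T(\C)\subseteq\Z(\C)$ consist of the objects whose underlying object in $\C$ is a multiple of $\one$. A half-braiding on $V\ot\one$ assigns an operator on $V$ to each simple object of $\C$, multiplicatively on constituents of tensor products. It is therefore a representation of $U(\C)$, and $\T(\C)=\Rep(U(\C))$ is Tannakian.

Let $\D$ be the trivial component of a faithful $G$-grading of $\C$, and let $\E=\Rep(G)\subseteq\T(\C)$. By \cite[Theorem 3.5, Corollary 3.7]{GNN},
\begin{equation}\label{graded}
\Z(\C)\loc\E\cong\Z(\D).
\end{equation}
Here $\E'$ consists of the central objects that lie in $\D$. The de-equivariantization functor $\E'\to\Z(\D)$ keeps the underlying object and restricts the half-braiding to $\D$.

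An algebra $A$ in $\C$ is \emph{connected} if $\Hom(\one,A)=k$. Up to reversing the tensor product, the duals of $\C$ with respect to indecomposable semisimple module categories $\M$ are the bimodule categories ${}_A\C_A$ with $A$ connected and separable. One may take for $A$ the internal endomorphism algebra of any simple object of $\M$ \cite{O1}. The category $\C(G,\omega,H,\psi)$ is the case $\C=\Vec_G^\omega$, $A=k^\psi[H]$.

By \cite{S}, the functor $Y\mapsto Y\ot A$ is a braided equivalence $\Z(\C)\to\Z({}_A\C_A)$. The left action on $Y\ot A$ and its half-braiding are induced by $c_{Y,-}$. Let $m$ be the multiplication of $A$. The bimodule maps $Y\ot A\to A$ are the maps $m(f\ot\id)$ with $f$ in
$$\Cent(Y,A):=\{f\in\Hom_\C(Y,A)\mid m(f\ot\id)=m(\id\ot f)\,c_{Y,A}\}.$$
The multiplicity of the unit in an object equals the dimension of that object exactly when the object is a multiple of the unit. Hence
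\begin{equation}\label{trivial}
Y\ot A\in\T({}_A\C_A)\iff\dim_k\Cent(Y,A)=\dim Y.
\end{equation}

The next lemma is a routine consequence of \cite[Theorem 1.1]{DGNO1}.

\begin{lemma}\label{sylow}
A fusion category $\C$ has a Sylow decomposition if and only if $\Z(\C)$ is nilpotent.
\end{lemma}
\begin{proof}
If $\C$ is a product of categories of prime power dimension, then so is $\Z(\C)$, which is therefore nilpotent.

Conversely, let $\Z(\C)=\boxtimes_p\Z_p$ be nilpotent. The forgetful functor is surjective, so $\C$ is nilpotent and $\dim\C$ is an integer. By (L2), $\C\cong\Z(\C)_L$ for a connected \'etale algebra $L$. Also by (L2), the image $\C_p$ of $\Z_p$ in $\C$ is $(\Z_p)_{L_p}$, where $L_p$ is the largest subobject of $L$ in $\Z_p$. The number $\dim\C_p$ is a power of $p$ dividing $\dim\C$.

Since $L$ is commutative, multiplication is an algebra homomorphism $\bigotimes_pL_p\to L$. Extension of scalars along it is a surjective tensor functor $\boxtimes_p\C_p\to\C$. The dimension of the source divides $\dim\C$, so this functor is an equivalence.
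\end{proof}

\section{Tannakian subcategories with nilpotent localization}

In this section $\B$ is a non-degenerate braided fusion category. We show that its Tannakian subcategories with nilpotent localization are closed under intersection.

\begin{definition}
A Tannakian subcategory $\E=\Rep(G)$ of $\B$ is \emph{admissible} if $\B\loc\E$ is nilpotent. Equivalently, the extension $\B_G$ is nilpotent.
\end{definition}

The first lemma uses an argument from \cite[Section 6]{GNi}.

\begin{lemma}\label{coiso}
If $\B$ has a nilpotent subcategory $\K$ with $\K'\subseteq\K$, then $\B$ is nilpotent.
\end{lemma}
\begin{proof}
Let $n=cl(\K)$ and put $\K_i=(\K^{(i)})'$. Then $\K_n=\B$ and $(\K_{i+1})_{ad}\subseteq\K_i$. Hence $\B^{(n)}\subseteq\K_0=\K'\subseteq\K$, and $\B^{(2n)}=\Vec$.
\end{proof}

\begin{lemma}\label{cut}
If $\E$ is admissible and $\T\subseteq\B$ is any Tannakian subcategory, then $\E\cap\T'$ is admissible.
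\end{lemma}
\begin{proof}
Write $\E=\Rep(G)$ and $\E_0=\E\cap\T'=\Rep(G_0)$. Put $\K=\T'\cap\E_0'$. The subcategories $\T$ and $\E_0$ are symmetric and centralize each other. So
$$\E_0\subseteq\K'=\T\vee\E_0\subseteq\K\subseteq\E_0'.$$
Since $\E\subseteq\E_0'$, we also have $\K\cap\E=\E_0$. By \eqref{embed}, $\K_{G_0}$ embeds in $\B_G$, so it is nilpotent. By (L1), $\K_{G_0}$ is a subcategory of $\B\loc\E_0$ which contains its own centralizer. Lemma \ref{coiso} now shows that $\B\loc\E_0$ is nilpotent.
\end{proof}

\begin{lemma}\label{two}
Suppose that $\E_1$ and $\E_2$ are admissible, centralize each other, and satisfy $\E_1\cap\E_2=\Vec$. Then $\B$ is nilpotent.
\end{lemma}
\begin{proof}
Write $\E_i=\Rep(G_i)$ and put $\K=\E_1'\cap\E_2'$. Then $\K'=\E_1\vee\E_2\subseteq\K$. By Lemma \ref{coiso} it is enough to show that $\K$ is nilpotent.

Each $\K_{G_i}\subseteq\B\loc\E_i$ is braided and nilpotent. In particular $n=\dim\K$ is an integer. Fix a prime $p$, and write $a=a_pa_{p'}$ for the factorization of an integer into its $p$-part and the part prime to $p$. The Sylow $p$-factor of $\K_{G_i}$ is $G_i$-stable, by uniqueness. By (L1) it corresponds to a subcategory $\PP_i$ with $\E_i\subseteq\PP_i\subseteq\K$ and
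$$\dim\PP_i=|G_i|\,(n/|G_i|)_p=n_p\,|G_i|_{p'}.$$
The integer $\dim(\PP_1\vee\PP_2)$ divides $n$. It is divisible by $n_p$, and by $\dim(\E_1\vee\E_2)=|G_1||G_2|$. So it equals $n_p|G_1|_{p'}|G_2|_{p'}\,r$ for an integer $r$ prime to $p$. By \eqref{diamond}, $\dim(\PP_1\cap\PP_2)=n_p/r$. This is an integer, so $r=1$.

Thus, for each prime $p$, the category $\K$ has a subcategory of dimension $n_p$. These subcategories are nilpotent. The subcategory they generate has dimension divisible by $n$, so it is $\K$. As $\K$ is braided, it is nilpotent.
\end{proof}

\begin{theorem}\label{smallest}
Suppose that $\B$ has an admissible subcategory. Then it has a smallest one, denoted by $\F(\B)$. A Tannakian subcategory is admissible if and only if it contains $\F(\B)$. Every braided autoequivalence of $\B$ preserves $\F(\B)$.
\end{theorem}
\begin{proof}
Let $\E_1,\E_2$ be admissible, and put $\E_0=\E_1\cap\E_2$. We claim that $\E_0$ is admissible. By Lemma \ref{cut} we may replace $\E_1$ by $\E_1\cap\E_2'$, and this does not change $\E_0$. So we may assume that $\E_1$ and $\E_2$ centralize each other. By (L1), their images in $\B\loc\E_0$ are admissible, centralize each other and intersect trivially. Lemma \ref{two} shows that $\B\loc\E_0$ is nilpotent, as claimed.

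There are finitely many subcategories, so the intersection $\F(\B)$ of all admissible ones is admissible. It is clearly invariant under braided autoequivalences. If $\E\supseteq\F(\B)$ is Tannakian, then $\B\loc\E$ is a localization of the nilpotent category $\B\loc\F(\B)$, so it is nilpotent.
\end{proof}

\begin{remark}
By Lemma \ref{cut}, $\F(\B)$ centralizes every Tannakian subcategory. It therefore lies in every maximal one, and so in the Tannakian radical of \cite{GrN}. The inclusion can be strict. If $G$ is dihedral of order $16$, then $\F(\Z(\Vec_G))=\Vec$. The radical is non-trivial by \cite{GrN}, because $G$ is not generated by its abelian normal subgroups.
\end{remark}

\section{Nilpotency of a fusion category and of its duals}

In this section we characterize nilpotent fusion categories. We then decide which duals of a nilpotent fusion category are nilpotent.

\subsection{The adjoint subcategory of a nilpotent category}

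\begin{theorem}\label{main}
For a fusion category $\C$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\C$ is nilpotent.
\item[(b)] $\Z(\C)$ has an admissible subcategory, and the forgetful functor sends every object of $\F(\Z(\C))$ to a multiple of $\one$.
\item[(c)] $\C_{ad}$ has a Sylow decomposition.
\item[(d)] $\C_{ad}\cong\C(N,\omega,H,\psi)$, where $N$ is a nilpotent group.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{smallest}, condition (b) says that $\T(\C)$ is admissible. By \eqref{graded}, this says that $\Z(\C_{ad})$ is nilpotent. So (b) and (c) are equivalent, by Lemma \ref{sylow}.

We prove that (a) implies (b) by induction on $cl(\C)$. The case $\C=\Vec$ is trivial. Otherwise, the induction hypothesis shows that $\F(\Z(\C_{ad}))$ exists and lies in $\T(\C_{ad})$. The group $U(\C)$ acts on
$$\Z(\C)\loc\T(\C)\cong\Z(\C_{ad})$$
by braided autoequivalences, and these preserve $\F(\Z(\C_{ad}))$ by Theorem \ref{smallest}. By (L1), $\F(\Z(\C_{ad}))$ is therefore the de-equivariantization of an admissible subcategory $\E$ of $\Z(\C)$ with $\E\supseteq\T(\C)$.

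Let $Y\in\E$. The image of $Y$ in $\Z(\C_{ad})$ lies in $\T(\C_{ad})$, and it has the same underlying object as $Y$. So $Y\in\T(\C)$. Thus $\T(\C)=\E$ is admissible, which is (b).

Assume (c). Then $\dim\C=|U(\C)|\dim\C_{ad}$ is an integer, so the objects of $\C_{ad}$ have integer dimensions. A fusion category with this property and with nilpotent center is group-theoretical \cite[Theorem 1.5]{DGNO1}. So $\C_{ad}\cong\C(N,\omega,H,\psi)$ for some data. The nilpotent category $\Z(\C_{ad})\cong\Z(\Vec_N^\omega)$ contains $\Rep(N)$, so $N$ is nilpotent. This is (d).

Assume (d). The subcategory $\Rep(N)$ of $\Z(\Vec_N^\omega)$ is nilpotent and is its own centralizer. By Lemma \ref{coiso}, $\Z(\C_{ad})$ is nilpotent. Hence so are its image $\C_{ad}$ and the extension $\C$.
\end{proof}

\begin{remark}
Theorem \ref{main} has no analogue for based rings. The ring with basis $S_3\cup\{X\}$, where $gX=Xg=X$ and $X^2=\sum_{g\in S_3}g$, is nilpotent, and its adjoint subring is $\mathbb{Z}S_3$.
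\end{remark}

\subsection{The Fitting subcategory}\hfill

Let $\C$ be nilpotent. By Theorem \ref{main}, $\F(\Z(\C))\subseteq\Rep(U(\C))$. So $\F(\Z(\C))=\Rep(\Gamma)$ for a quotient $\Gamma=\Gamma(\C)$ of $U(\C)$.

\begin{definition}
The \emph{Fitting subcategory} $\Fit(\C)$ is the trivial component of the resulting $\Gamma$-grading of $\C$.
\end{definition}

\begin{proposition}\label{fitting}
Let $\C$ be nilpotent. For a normal subcategory $\D$ of $\C$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\D\subseteq\Fit(\C)$.
\item[(b)] $\D$ has a Sylow decomposition.
\item[(c)] The Grothendieck ring $K_0(\D)$ is a tensor product of based rings of prime power dimension.
\end{enumerate}
In particular, $\Fit(\C)$ is determined by the based ring $K_0(\C)$.
\end{proposition}
\begin{proof}
Let $\D$ be the trivial component of a faithful $G$-grading. By Lemma \ref{sylow} and \eqref{graded}, condition (b) says that $\Rep(G)\subseteq\Z(\C)$ is admissible. By Theorem \ref{smallest} this means that $\Rep(G)\supseteq\Rep(\Gamma)$, which is (a). Clearly (b) implies (c).

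We show by induction on $\dim\D$ that any nilpotent category $\D$ satisfying (c) satisfies (b). Write $K_0(\D)=\bigotimes_pK_0(\D_p)$, where $\D_p\subseteq\D$ has $p$-power dimension. We may assume that $\D_p\ne\Vec$ and $\D_q\neq\Vec$ for two distinct primes $p$ and $q$.

The universal grading of $\D_p$ is non-trivial, and it induces a grading of $\D$. Its trivial component $\D^p$ is a proper normal subcategory. The ring $K_0(\D^p)$ is obtained by replacing the factor $K_0(\D_p)$ by $K_0((\D_p)_{ad})$. By induction $\D^p$ has a Sylow decomposition, so $\D^p\subseteq\Fit(\D)$ by the first paragraph. Likewise $\D^q\subseteq\Fit(\D)$. These two subcategories generate $\D$. Hence $\D=\Fit(\D)$, and $\D$ satisfies (b).
\end{proof}

Categories whose Grothendieck ring is a tensor product are studied in general in \cite{ENO3}.

\begin{theorem}\label{duals}
Let $\C$ be a nilpotent fusion category and let $A$ be a connected separable algebra in $\C$. The following are equivalent.
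\begin{enumerate}
\item[(a)] ${}_A\C_A$ is nilpotent.
\item[(b)] $A$ lies in $\Fit(\C)$.
\item[(c)] The normal closure of $A$ in $\C$ has a Sylow decomposition.
\end{enumerate}
When they hold, $\Fit({}_A\C_A)={}_A\Fit(\C)_A$ and $\Gamma({}_A\C_A)\cong\Gamma(\C)$, and
\begin{equation}\label{bound}
cl({}_A\C_A)\le 1+cl\big(\Z(\Fit(\C))\big).
\end{equation}
\end{theorem}
\begin{proof}
Conditions (b) and (c) are equivalent by Proposition \ref{fitting}.

Put $\D={}_A\C_A$ and $\Gamma=\Gamma(\C)$. The equivalence $\Z(\C)\to\Z(\D)$ carries $\Rep(\Gamma)$ onto $\F(\Z(\D))$. By Theorem \ref{main} and \eqref{trivial}, $\D$ is nilpotent if and only if $\dim_k\Cent(Y,A)=\dim Y$ for all $Y\in\Rep(\Gamma)$.

Let $Y=V\ot\one$ correspond to $\rho:\Gamma\to GL(V)$. Since $A$ is connected, $\Hom_\C(Y,A)=V^*$. Let $X\subseteq A$ be simple, of degree $\gamma\in\Gamma$. On $Y\ot X$, the equation defining $\Cent(Y,A)$ reads $f=f\circ\rho(\gamma)$. Thus $\Cent(Y,A)=V^*$ for all $\rho$ if and only if every simple subobject of $A$ has trivial degree. So (a) and (b) are equivalent.

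Suppose these conditions hold. Then $\D$ inherits a $\Gamma$-grading, which is faithful because $A\ot X\ot A$ has the same degree as $X$. Its trivial component is ${}_A\Fit(\C)_A$. The center of this component is $\Z(\Fit(\C))$, which is nilpotent. So the component lies in $\Fit(\D)$. Both have dimension $\dim\D/|\Gamma|$, so they coincide. Finally, $\D_{ad}\subseteq\Fit(\D)$, and $\Fit(\D)$ is an image of $\Z(\Fit(\C))$. This gives \eqref{bound}.
\end{proof}

\begin{remark}\label{rules}
(i) By Proposition \ref{fitting}, $\Fit(\Vec_G^\omega)=\Vec_{\Fit(G)}^\omega$, where $\Fit(G)$ is the Fitting subgroup. So for $\C=\Vec_G^\omega$ and $A=k^\psi[H]$ we recover the criterion of \cite{GNa}. The bound \eqref{bound} is attained for every positive value of $cl(\Z(\Fit(\C)))$; see Example \ref{wreath}.

(ii) Let $M$ be a simple object of an indecomposable left module category $\M$ over a nilpotent $\C$. Condition (b) says that $X\in\Fit(\C)$ whenever $X$ is simple and $X\ot M$ contains $M$. Thus the nilpotency of the dual depends only on the based module $K_0(\M)$ over $K_0(\C)$.

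(iii) Statement (ii) fails if $\C$ is not nilpotent. Let $H\subset A_5$ be a Klein four-group and let $\psi$ be a non-degenerate $2$-cocycle on it. The pairs $(1,1)$ and $(H,\psi)$ define module categories of rank one over $\Rep(A_5)$ \cite{O2}, and these have the same based module. The first dual is $\Vec_{A_5}$. The second is $\C(A_5,1,H,\psi)$, which is not nilpotent. For a general $\C$, the nilpotent duals are detected by Theorem \ref{main}(b) together with \eqref{trivial}.
\end{remark}

\begin{corollary}
Let $L$ be a semisimple Hopf algebra. Then $\Rep(L)$ and $\Rep(L^*)$ are both nilpotent if and only if $L$ is a tensor product of Hopf algebras of prime power dimension.
\end{corollary}
\begin{proof}
The condition is clearly sufficient. Suppose that both categories are nilpotent. The category $\Rep(L^*)$ is dual to $\Rep(L)$ with respect to $\Vec$, and the corresponding algebra contains every simple $L$-module. By Theorem \ref{duals}, $\Rep(L)$ has a Sylow decomposition. By symmetry so does $\Rep(L^*)$.

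The factors give Hopf quotients $\pi_p:L\to L_p$ and Hopf subalgebras $K_p\subseteq L$, both of dimension $(\dim_kL)_p$. By the Nichols--Zoeller theorem \cite{NZ}, the $K_p$ generate $L$, and $\pi_p(K_q)=k$ for $q\neq p$. Hence $\pi_p(K_p)=L_p$.

Compose the iterated comultiplication with $\bigotimes_p\pi_p$ to get an algebra map $L\to\bigotimes_pL_p$. On $K_p$ it is $\pi_p$ followed by the inclusion of the factor $L_p$. So it is surjective, and it respects comultiplication on a generating set. The dimensions agree, so it is an isomorphism of Hopf algebras.
\end{proof}

\begin{example}
Let a finite group $G$ act on a fusion category $\C$. The equivariantization $\C^G$ surjects onto $\C$, and it is the dual of $\C\rtimes G$ defined by the algebra $k[G]$; see \cite[Section 2.4]{GNN}. So $\C^G$ is nilpotent if and only if $\C$ is nilpotent and $\Vec_G\subseteq\Fit(\C\rtimes G)$. This condition involves only the action of $G$ on $K_0(\C)$.
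\end{example}

\section{The upper central series of a group-theoretical category}

In this section we compute $U(\C)$, $\C_{ad}$ and $cl(\C)$ for $\C=\C(G,\omega,H,\psi)$, with no restriction on the data. By Theorem \ref{main}(d), the result also applies to the adjoint subcategory of every nilpotent fusion category.

\subsection{The universal grading group and the adjoint subcategory}\hfill

Put $\V=\Vec_G^\omega$, with simple objects $\delta_g$, and let $A=k^\psi[H]$. Cochains are normalized. The constraint $\delta_a\ot(\delta_b\ot\delta_c)\to(\delta_a\ot\delta_b)\ot\delta_c$ is $\omega(a,b,c)$, so that $d\psi=\omega|_H$. Let $N$ be the normal closure of $H$ in $G$, and put $\V_N=\Vec_N^\omega$.

For $g\in G$ write ${}^ga=gag^{-1}$ and $H_g=gHg^{-1}$. Conjugation by $\delta_g$ carries $A$ to the algebra $A_g=k^{\psi_g}[H_g]$, where
$$\psi_g({}^ga,{}^gb)=\psi(a,b)\,\frac{\omega({}^ga,g,b)}{\omega(g,a,b)\,\omega({}^ga,{}^gb,g)}\qquad(a,b\in H).$$

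\begin{definition}
Let $\Lambda$ be the set of all $x\in Z(N)\cap\bigcap_gH_g$ for which there is a function $b_x:N\to k^\times$ such that
\begin{align}
b_x(uv)&=b_x(u)\,b_x(v)\,\frac{\omega(x,u,v)\,\omega(u,v,x)}{\omega(u,x,v)}&&(u,v\in N),\label{hex}\\
b_x(h)&=\psi_g(x,h)/\psi_g(h,x)&&(g\in G,\ h\in H_g).\label{prescribed}
\end{align}
\end{definition}

The function $b_x$ is unique, because the subgroups $H_g$ generate $N$. Equation \eqref{hex} says that $(\delta_x,b_x)$ is an object of $\Z(\V_N)$. Equation \eqref{prescribed} says that the inclusion $\delta_x\to A_g$ satisfies the equation defining $\Cent$, for every $g$.

\begin{lemma}\label{kernel}
Let $Y=\bigoplus_xY_x$ be an object of $\Z(\V)$. Then $Y\ot A\in\T(\C)$ if and only if, whenever $Y_x\ne0$, we have $x\in\Lambda$ and the half-braiding on $Y_x\ot\delta_u$ is the scalar $b_x(u)$ for all $u\in N$.
\end{lemma}
\begin{proof}
We have $\dim_k\Hom_\V(Y,A)=\sum_{x\in H}\dim_kY_x$. By \eqref{trivial}, $Y\ot A\in\T(\C)$ if and only if $Y$ is supported on $H$ and every $f:Y\to A$ lies in $\Cent(Y,A)$.

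Take $f\neq0$ supported on $Y_x$, and take $h\in H$. On $Y_x\ot\delta_h$, the map $m(f\ot\id)$ is $\psi(x,h)f$. The half-braiding sends $Y_x\ot\delta_h$ to $\delta_h\ot Y_{h^{-1}xh}$. So $m(\id\ot f)c_{Y,A}$ vanishes there unless $h$ commutes with $x$. Letting $f$ vary, we see that $Y\ot A\in\T(\C)$ is equivalent to the following condition: each $x$ in the support of $Y$ lies in $Z(H)$, and the half-braiding on $Y_x\ot\delta_h$ is the scalar $\psi(x,h)/\psi(h,x)$ for all $h\in H$. This proves the ``if'' part.

Conjugation by $\delta_g$ carries $A$ to $A_g$ and fixes the central object $Y$ up to isomorphism. Hence $\Cent(Y,A)\cong\Cent(Y,A_g)$. So if $Y\ot A\in\T(\C)$, then the above condition holds for every pair $(H_g,\psi_g)$. Each $x$ in the support therefore lies in $Z(N)\cap\bigcap_gH_g$. By the hexagon axiom, the half-braiding on $Y_x\ot\delta_u$ is a scalar for all $u$ in the group $N$ generated by the $H_g$. These scalars satisfy \eqref{hex} and \eqref{prescribed}.
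\end{proof}

\begin{theorem}\label{adjoint}
Let $\C=\C(G,\omega,H,\psi)$.
\begin{enumerate}
\item[(i)] $\Lambda$ is a normal subgroup of $G$, and there is an exact sequence
$$1\to\Hom(\Lambda,k^\times)\to U(\C)\to G/N\to1.$$
\item[(ii)] The functions $b_x$ make $R=k^\psi[\Lambda]$ a commutative algebra in $\Z(\V_N)$. The category of $R$-modules in $\V_N$ has the form $\Vec_{N/\Lambda}^{\bar\omega}$, and $A$ is an algebra of the form $k^{\bar\psi}[H/\Lambda]$ in it. With this notation,
$$\C_{ad}\cong\C(N/\Lambda,\bar\omega,H/\Lambda,\bar\psi).$$
\item[(iii)] If $\omega=1$ and $\psi=1$, then $\Lambda=Z(N)\cap\bigcap_gH_g$, we may take $\bar\omega=1$ and $\bar\psi=1$, and the sequence in (i) splits.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\T\cong\Rep(U(\C))$ be the subcategory of $\Z(\V)$ described in Lemma \ref{kernel}. It contains $\E=\Rep(G/N)$, since $1\in\Lambda$ and $b_1=1$. This gives a surjection $U(\C)\to G/N$, with kernel $U_0$, say.

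Let $\PP$ be the full additive subcategory of $\Z(\V_N)=\Z(\V)\loc\E$ spanned by the objects $(\delta_x,b_x)$, $x\in\Lambda$. The group $G/N$ acts on $\Z(\V_N)$ through conjugation by the $\delta_g$. Conjugation permutes the algebras $A_g$ up to isomorphism, so it preserves $\PP$. By Lemma \ref{kernel}, $\T$ consists of the equivariant objects of $\PP$. Hence $\PP=\T_{G/N}\cong\Rep(U_0)$. In particular $\PP$ is closed under tensor products. So $\Lambda$ is a normal subgroup of $G$, and $U_0$ is abelian with character group $\Lambda$.

(ii) Since $\PP$ is closed under tensor products, $(\delta_x,b_x)\ot(\delta_y,b_y)\cong(\delta_{xy},b_{xy})$. So the multiplication of $R$ is a morphism in $\Z(\V_N)$. By \eqref{prescribed} with $g=1$, the algebra $R$ is commutative and is central in $A$. The $R$-modules in $\V_N$ form a pointed fusion category $\bar\V$, whose simple objects $\delta_u\ot R$ are indexed by $N/\Lambda$. The algebra $A$ in $\bar\V$ contains once each simple object indexed by $H/\Lambda$, and all products of these components are non-zero. So it is a twisted group algebra of $H/\Lambda$.

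An $A$-bimodule in $\bar\V$ is the same as an $A$-bimodule $X$ in $\V_N$ whose left and right actions $l$ and $r$ satisfy
\begin{equation}\label{agree}
l=r\circ b_x\quad\text{on }\delta_x\ot X,\text{ for all }x\in\Lambda.
\end{equation}
These bimodules form a subcategory $\bar\C\cong\C(N/\Lambda,\bar\omega,H/\Lambda,\bar\psi)$ of $\C$, of dimension $|N/\Lambda|$. By (i), $\dim\C_{ad}=|G|/|U(\C)|=|N/\Lambda|$ as well. It remains to show that $\C_{ad}\subseteq\bar\C$.

Let $X\in\C_{ad}$. Since $\C$ is graded by $G/N$, the object $X$ is supported on $N$. For $Y\in\T$, the half-braiding of $Y\ot A$ with $X$ is trivial, because $X$ has trivial degree in $U(\C)$. Identify $(Y\ot A)\ot_AX$ with $Y\ot X$ and $X\ot_A(Y\ot A)$ with $X\ot Y$. Triviality then gives
$$l(f\ot\id)=r(\id\ot f)\,c_{Y,X}\qquad\text{for all }f\in\Cent(Y,A)=\Hom_\V(Y,A).$$
Given $x\in\Lambda$, choose $Y\in\T$ with $Y_x\neq0$, and choose $f\ne0$ supported on $Y_x$. By Lemma \ref{kernel}, the last equation becomes \eqref{agree}.

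(iii) Here $\psi_g=1$, and $b_x=1$ solves \eqref{hex} and \eqref{prescribed} for every $x\in Z(N)\cap\bigcap_gH_g$. Then $\bar\V=\Vec_{N/\Lambda}$ and $A=k[H/\Lambda]$. The category $\T$ consists of the $G/N$-equivariant $\Lambda$-graded vector spaces, so it is $\Rep(\Hom(\Lambda,k^\times)\rtimes G/N)$.
\end{proof}

\subsection{The nilpotency class}\hfill

Let $K_0=G$, and let $K_{i+1}$ be the normal closure of $H$ in $K_i$. If $H$ is subnormal, its \emph{defect} is the least $d$ with $K_d=H$.

Put $\Lambda_0=1$ and $(\omega_0,\psi_0)=(\omega,\psi)$. Given the quadruple $(K_i/\Lambda_i,\omega_i,H/\Lambda_i,\psi_i)$, let $\Lambda_{i+1}/\Lambda_i$ be its subgroup $\Lambda$, and let $(\omega_{i+1},\psi_{i+1})$ be the pair $(\bar\omega,\bar\psi)$ of Theorem \ref{adjoint}. This defines a chain $1=\Lambda_0\subseteq\Lambda_1\subseteq\cdots\subseteq H$.

\begin{corollary}\label{class}
Let $\C=\C(G,\omega,H,\psi)$. Then $\C^{(i)}\cong\C(K_i/\Lambda_i,\omega_i,H/\Lambda_i,\psi_i)$ for all $i$. If $\C$ is nilpotent and $d$ is the defect of $H$ in $G$, then
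$$cl(\C)=d+cl(H/\Lambda_d).$$
If $\omega=1$ and $\psi=1$, then
$$\Lambda_{i+1}=\{x\in\core_{K_i}(H)\mid[x,K_{i+1}]\subseteq\Lambda_i\},$$
where $\core_{K_i}(H)$ is the intersection of the $K_i$-conjugates of $H$.
\end{corollary}
\begin{proof}
The normal closure of $H/\Lambda_i$ in $K_i/\Lambda_i$ is $K_{i+1}/\Lambda_i$. So the first and last statements follow from Theorem \ref{adjoint} by induction. If $\C$ is nilpotent, then $H$ lies in $\Fit(G)$, so it is subnormal and $d$ is defined. For $i<d$ we have $\dim\C^{(i)}\geq[K_i:H]>1$. For $i=d$ we have $\C^{(d)}\cong\Rep(H/\Lambda_d)$ by \cite[Theorem 4.1]{GNa}. The formula follows.
\end{proof}

\begin{remark}
The upper bound in \eqref{old} is attained exactly when $H/\Lambda_d$ has the same class as $H$. This never happens for trivial $\omega$ and $\psi$ with $1\neq H\neq G$, since then $\Lambda_d\supseteq Z(H)$.
\end{remark}

\begin{example}
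Unlike nilpotency itself, the class depends on the cocycles. Let $G=(\mathbb{Z}/2)^3$, $H=\{u\mid u_3=0\}$ and $\psi=1$, so that $d=1$. If $\omega=1$, then $\Lambda_1=H$ and the class is $1$. Now let $\omega(u,v,w)=(-1)^{u_1v_2w_3}$. For $g\notin H$ we have $\psi_g(a,b)=(-1)^{a_1b_2}$, while $\psi_g=1$ for $g\in H$. So \eqref{prescribed} forces $\Lambda_1$ to be trivial, and the class is $2$.
\end{example}

\begin{example}\label{wreath}
Let $P$ be a nilpotent group of odd order and class $c\geq1$. Let $G=P\wr\mathbb{Z}/2$ and $H=P\times1$, and take trivial cocycles. Then $K_1=P\times P$, $d=2$, $\Lambda_1=1$ and $\Lambda_2=Z(H)$. So $cl(\C)=c+1$.

On the other hand $\Fit(G)=Q:=P\times P$, and $\Z(\Vec_Q)$ has class at most $c$ (cf.\ \cite{NNW}). To see this, let $\gamma_i$ and $\zeta_i$ be the lower and upper central series of $Q$. Let $\K_i\subseteq\Z(\Vec_Q)$ consist of the objects supported on $\gamma_{i+1}$ on which $\zeta_i$ acts trivially. Let $Y\in\K_i$ be simple. An element of $\zeta_{i+1}$ centralizes $\gamma_{i+1}$ and is central modulo $\zeta_i$, so it acts on $Y$ by a scalar. Since $Y$ is supported on one conjugacy class, $Y\ot Y^*$ is supported on $\gamma_{i+2}$. Hence $(\K_i)_{ad}\subseteq\K_{i+1}$, while $\K_0=\Z(\Vec_Q)$ and $\K_c=\Vec$. Thus equality holds in \eqref{bound}.
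\end{example}

\end{document}
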